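\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\sH}{\mathcal H}
\newcommand{\sN}{\mathcal N}
\newcommand{\sR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\widehat{\sR}_n}
\newcommand{\emm}{\widehat{\mu}_n}
\newcommand{\emd}{\widehat{D}_n}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{A short proof of the law of the iterated logarithm for
  halfspace depth trimmed regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ilienko, Molchanov and Turin established a law of the iterated
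  logarithm and a Marcinkiewicz--Zygmund law for the halfspace depth
  trimmed regions of weighted empirical measures, both as set inclusions
  and in the Hausdorff distance. We give a short proof of these theorems
  under the original assumptions. The only limit theorems we use concern
  sums of i.i.d.\ real random variables, and the geometry reduces to a
  touching ball and a first order Taylor expansion. The argument also
  gives the exact constant for the bivariate Cauchy distribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\R^d$, and write $\sH$ for
the collection of closed halfspaces. Tukey's \emph{halfspace depth}
\cite{Tuk} and its \emph{depth trimmed regions} are
\[
  D(x)=\inf\{\mu(H)\colon x\in H\in\sH\},\qquad
  \sR(\alpha)=\{x\in\R^d\colon D(x)\ge\alpha\}.
\]
We allow any real $\alpha$. For $\alpha>0$ the set $\sR(\alpha)$ is compact
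and convex, see \cite{RR}. If $\mu$ is uniform on a convex body, these sets
are its convex floating bodies, see \cite{NSW}.

Take i.i.d.\ points $X_1,X_2,\dots$ with law $\mu$ and, independently of
them, i.i.d.\ real weights $\xi_1,\xi_2,\dots$ with mean one. The weights
may be negative. Put
\[
  \emm=n^{-1}\sum_{i=1}^n\xi_i\delta_{X_i},\qquad
  \emd(x)=\min\{\emm(H)\colon x\in H\in\sH\},\qquad
  \emp(\alpha)=\{x\colon\emd(x)\ge\alpha\}.
\]
The minimum exists because $\emm$ takes finitely many values.

For unit weights, weak limits of $\emd$ were found in \cite{Mas}, and
concentration bounds for the Hausdorff distance
$\rho_H(\sR(\alpha),\emp(\alpha))$ in \cite{Bru}. The exact almost sure
behaviour of $\emp(\alpha)$ was determined by Ilienko, Molchanov and Turin
\cite{IMT}. Their central result is a law of the iterated logarithm, stated
for inclusions in their Theorem~4.1 and for the Hausdorff distance in their
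Theorem~6.3. They derive it from the compact law of the iterated logarithm
of Alexander and Talagrand \cite{AT} for Vapnik--\v Cervonenkis classes.
The derivation involves the extremal elements of the limit set, a
description of the boundary of $\emp(\alpha)$, and the differentiability
theorem for perturbed level sets from \cite{Mol}. Their
Marcinkiewicz--Zygmund law rests on another uniform limit theorem, due to
Massart and Rio \cite{MR}.

We prove the same statements (Theorems~\ref{th:MZ}, \ref{th:LIL},
\ref{th:H} and Corollary~\ref{cor:MZ} below) without any of these tools.
There are three simplifications. First, restricting $\emm$ to a set $W$ only
replaces the weights by $\xi_i\one_W(X_i)$. After conditioning on the new
weights, one maximal inequality gives both the Marcinkiewicz--Zygmund law
and the fact that small sets contribute little on the iterated logarithm
scale. No truncation of the empirical process is needed. Second, near a
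point where an inscribed ball touches $\partial\sR(\alpha)$, the error
$\emd-D$ is asymptotically a single sum of i.i.d.\ variables. Hence the
sharpness of both inclusions follows from the Hartman--Wintner theorem.
Third, the Hausdorff distance is bounded from above by moving along the
normals to $\partial\sR(\alpha)$, and from below by sliding one halfspace.

Several ingredients are well known. Combining a finite approximation with a
crude bound on the remainder is the traditional route to limit theorems in
Banach spaces, see \cite{LT}, and conditioning on the weights is familiar
from the theory of multipliers, see \cite[Section~2.9]{VW}. The idea of
working at a point with a unique minimal halfspace is taken from
\cite{IMT}, and our expansion \eqref{eq:expansion} is an almost sure
counterpart of the linearisation in \cite{Mas}. The formula for $\grad D$
appears in \cite{IMT}, and inclusions are turned into Hausdorff bounds by
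following this gradient in \cite{MN}.

Section~\ref{sec:basic} collects the assumptions and tools.
Sections~\ref{sec:MZ} and~\ref{sec:LIL} treat inclusions.
Section~\ref{sec:dist} compares regions at nearby levels, and
Section~\ref{sec:H} deduces the metric results. Section~\ref{sec:ex} gives
two examples. Two standard facts about halfspaces are proved in the
Appendix, so that the argument is complete.

\section{Basic properties of depth and halfspaces}
\label{sec:basic}

Each halfspace is a pointwise limit of halfspaces given by inequalities with
rational coefficients. Thus the suprema over $\sH$ below reduce to countable
ones and are measurable. Put
\[
  \Delta_n=\sup_{H\in\sH}|\emm(H)-\mu(H)|.
\]
Since $|\emd-D|\le\Delta_n$ everywhere,
\begin{equation}
  \label{eq:sandwich}
  \sR(\alpha+t)\subset\emp(\alpha)\subset\sR(\alpha-t)
  \quad\text{whenever } t\ge\Delta_n.
\end{equation}

Some statements require the following conditions, labelled as in \cite{IMT}.
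\begin{enumerate}
\item[(C1)] All hyperplanes are $\mu$-null.
\item[(C2)] Two disjoint closed halfspaces of positive measure always have
  total measure less than one.
\end{enumerate}
For a unit vector $u$, let $H_u=\{z\colon\langle z,u\rangle\le0\}$. Under
(C1), dominated convergence shows that $(x,u)\mapsto\one_{x+H_u}$ is
continuous as a map into $L^1(\mu)$. Consequently,
$D(x)=\min_u\mu(x+H_u)$ is continuous. A halfspace $x+H_u$ attaining this
minimum is called \emph{minimal} at $x$. Write $\alpha_{\max}=\sup_xD(x)$.

\begin{lemma}
  \label{lem:ball}
  Assume (C1) and (C2), and let $\alpha\in(0,\alpha_{\max})$. There are a
  point $x$ and a halfspace $H$ with $D(x)=\mu(H)=\alpha$ such that
  \begin{enumerate}
  \item[(i)] if $t_n\to0$, there exist $x_n\to x$ with
    $D(x_n)=\alpha+t_n$ for all large $n$;
  \item[(ii)] if $x_n\to x$, $x_n\in G_n\in\sH$ and $\mu(G_n)\to\alpha$,
    then $\mu(G_n\triangle H)\to0$.
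  \end{enumerate}
\end{lemma}
\begin{proof}
  Pick $o$ with $D(o)>\alpha$, and let $x$ be a point of the nonempty closed
  set $\{D\le\alpha\}$ nearest to $o$. Then $D>\alpha$ on the open ball $B$
  with centre $o$ and radius $\|o-x\|$, and $D(x)=\alpha$. A halfspace of
  measure $\alpha$ cannot meet $B$. So the only minimal halfspace at $x$ is
  $H=x+H_u$ with $u=(o-x)/\|o-x\|$.

  For small $t>0$ we have $D(x+tu)>\alpha$. Also,
  $D(x-tu)\le\mu(H-tu)<\alpha$ by (C2), since $H-tu$ is disjoint from the
  halfspace $x+H_{-u}$ of measure $1-\alpha>0$. The intermediate value
  theorem gives (i).

  In (ii), $G_n$ contains its translate $G_n^\circ=x_n+H_{u_n}$, and
  $D(x_n)\le\mu(G_n^\circ)\le\mu(G_n)$. Hence $\mu(G_n^\circ)\to\alpha$ and
  $\mu(G_n\setminus G_n^\circ)\to0$. Every limit point of $(u_n)$ defines a
  minimal halfspace at $x$, so $u_n\to u$ and
  $\mu(G_n^\circ\triangle H)\to0$.
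\end{proof}

The next two lemmas are standard and are proved in the Appendix. We denote
the $L^q$-norm of a random variable by $\|\cdot\|_q$.

\begin{lemma}
  \label{lem:max}
  There is a constant $c=c(d)$ such that, for i.i.d.\ points $Y_i$ in $\R^d$
  with any law $\nu$, real numbers $a_i$, and $q\ge2$,
  \[
    \Bigl\|\max_{m\le n}\sup_{H\in\sH}
    \Bigl|\sum_{i\le m}a_i\bigl(\one_H(Y_i)-\nu(H)\bigr)\Bigr|\Bigr\|_q
    \le c\Bigl(q\sum_{i\le n}a_i^2\Bigr)^{1/2}.
  \]
\end{lemma}

A \emph{$\delta$-bracket} is a pair $(A,W)$ of disjoint Borel sets with
$\mu(W)\le\delta$. It \emph{covers} a set $H$ if $A\subset H\subset A\cup W$.

\begin{lemma}
  \label{lem:bracket}
  For every $\mu$ and $\delta>0$, finitely many $\delta$-brackets suffice to
  cover all $H\in\sH$.
\end{lemma}

Finally, we recall two scalar limit theorems, see \cite{Gut}. Let
$\eta_i$ be i.i.d.\ real random variables,
$S_n=\sum_{i\le n}(\eta_i-\E\eta_1)$, and
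\[
  \lambda_n=\sqrt{2n^{-1}\log\log n},\quad n\ge3.
\]
If $\E|\eta_1|^p<\infty$ with $p\in[1,2)$, then $S_n=o(n^{1/p})$ a.s.\
(Kolmogorov, Marcinkiewicz--Zygmund). If $\E\eta_1^2<\infty$, then
$\limsup_n\pm S_n/(n\lambda_n)=(\operatorname{Var}\eta_1)^{1/2}$ a.s.\ for
either sign (Hartman--Wintner).

\section{Strong law of large numbers}
\label{sec:MZ}

\begin{theorem}
  \label{th:MZ}
  If $\E|\xi_1|^p<\infty$ for some $p\in[1,2)$, then
  $\Delta_n=o(n^{1/p-1})$ a.s. In particular, for each $\eps>0$, almost
  surely for all large $n$,
  \[
    \sR(\alpha+\eps n^{1/p-1})\subset\emp(\alpha)\subset
    \sR(\alpha-\eps n^{1/p-1})\quad\text{for all }\alpha\in(0,1].
  \]
\end{theorem}

The following lemma is the common source of this theorem and of the law of
the iterated logarithm.

\begin{lemma}
  \label{lem:cond}
  Let $W$ be a Borel set and $\eta_i=\xi_i\one_W(X_i)$. There are random
  variables $0\le U_1\le U_2\le\cdots$ such that, almost surely,
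  \begin{gather}
    \label{eq:split}
    n\sup_{H\in\sH}\bigl|(\emm-\mu)(H\cap W)\bigr|
    \le U_n+\Bigl|\sum_{i\le n}(\eta_i-\E\eta_1)\Bigr|,\\
    \label{eq:moment}
    \E(U_n^q\mid\eta_1,\eta_2,\dots)
    \le\Bigl(c^2q\sum_{i\le n}\eta_i^2\Bigr)^{q/2},\quad q\ge2.
  \end{gather}
\end{lemma}
\begin{proof}
  If $\mu(W)=0$, take $U_n=0$. Otherwise, let
  $\nu=\mu(\,\cdot\cap W)/\mu(W)$. Since $\E\eta_1=\mu(W)$,
  \[
    n(\emm-\mu)(H\cap W)=\sum_{i\le n}\eta_i\bigl(\one_H(X_i)-\nu(H)\bigr)
    +\nu(H)\sum_{i\le n}(\eta_i-\E\eta_1).
  \]
  This gives \eqref{eq:split} with
  $U_n=\max_{m\le n}\sup_H|\sum_{i\le m}\eta_i(\one_H(X_i)-\nu(H))|$.
  Given $\eta_1,\eta_2,\dots$, the points $X_i$ are independent, and those
  with $\eta_i\ne0$ have law $\nu$, because $\xi_i$ is independent of $X_i$.
  The other points do not enter $U_n$. So Lemma~\ref{lem:max} yields
  \eqref{eq:moment}.
\end{proof}

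\begin{proof}[Proof of Theorem~\ref{th:MZ}]
  Take $W=\R^d$, so that $\eta_i=\xi_i$. By \eqref{eq:moment} with $q=2$,
  \[
    \E\Bigl(\sum_{k\ge0}2^{-2k/p}U_{2^k}^2\Bigm|\xi_1,\xi_2,\dots\Bigr)
    \le4c^2\sum_{i\ge1}i^{-2/p}\xi_i^2.
  \]
  The last series converges a.s. Indeed, $|\xi_i|^p\le i$ eventually by the
  Borel--Cantelli lemma, and
  $\sum_ii^{-2/p}\E(\xi_1^2\one_{\{|\xi_1|^p\le i\}})$ is at most a constant
  times $\E|\xi_1|^p$. Hence $U_{2^k}=o(2^{k/p})$, and $U_n=o(n^{1/p})$ by
  monotonicity. Now \eqref{eq:split} and the scalar law give
  $n\Delta_n=o(n^{1/p})$. The inclusions follow from \eqref{eq:sandwich}.
\end{proof}

\section{Law of the iterated logarithm}
\label{sec:LIL}

Throughout this section $M=\E\xi_1^2<\infty$. Note that $M\ge1$, and put
$\sigma(s)=\sqrt{Ms-s^2}$ for $s\in[0,1]$.

\begin{theorem}
  \label{th:LIL}
  Let $\alpha\in(0,1]$, and consider the inclusions
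  \begin{equation}
    \label{eq:incl}
    \sR(\alpha+\gamma\lambda_n)\subset\emp(\alpha)\subset
    \sR(\alpha-\gamma\lambda_n).
  \end{equation}
  The following statements hold almost surely.
  \begin{enumerate}
  \item[(i)] If $\gamma>\sigma(\alpha)$, both inclusions hold for all large
    $n$.
  \item[(ii)] If $\gamma<\sigma(\alpha)$, $\alpha<\alpha_{\max}$, and (C1),
    (C2) are satisfied, each of the two inclusions fails for infinitely many
    $n$.
  \item[(iii)] If $\gamma>0$, both inclusions hold simultaneously for
    infinitely many $n$.
  \end{enumerate}
\end{theorem}

Write $Z_n=(\emm-\mu)/\lambda_n$. For a fixed Borel set $A$, the
Hartman--Wintner theorem applied to $\xi_i\one_A(X_i)$ says that
\begin{equation}
  \label{eq:HW}
  \limsup_{n\to\infty}\pm Z_n(A)=\sigma(\mu(A))\le\sqrt{M\mu(A)}
  \quad\text{a.s.}
\end{equation}
Two lemmas will allow the set to vary with $n$.

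\begin{lemma}
  \label{lem:small}
  For every Borel set $W$, with $C=4c+1$,
  \[
    \limsup_{n\to\infty}\sup_{H\in\sH}|Z_n(H\cap W)|\le C\sqrt{M\mu(W)}
    \quad\text{a.s.}
  \]
\end{lemma}
\begin{proof}
  For $k\ge3$, Markov's inequality and \eqref{eq:moment} with $q=2\log k$
  give
  \[
    \Prob\Bigl\{U_{2^k}^2>2e^2c^2\log k\sum_{i\le2^k}\eta_i^2\Bigr\}
    \le e^{-q}=k^{-2}.
  \]
  Almost surely, only finitely many of these events occur, and
  $2^{-k}\sum_{i\le2^k}\eta_i^2\to M\mu(W)$. For $2^{k-1}<n\le2^k$ we have
  $U_n\le U_{2^k}$ and $(n\lambda_n)^2\ge(1+o(1))2^k\log k$. Therefore
  $\limsup_n U_n/(n\lambda_n)\le ec\sqrt{2M\mu(W)}$. It remains to use
  \eqref{eq:split}, and \eqref{eq:HW} with $A=W$.
\end{proof}

\begin{lemma}
  \label{lem:move}
  Outside one null set, the following holds for all halfspaces $G_n,H_n$,
  with $n$ running through any infinite set of integers.
  \begin{enumerate}
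  \item[(a)] If $\mu(H_n)\to\alpha$, then
    $\limsup_n|Z_n(H_n)|\le\sigma(\alpha)$.
  \item[(b)] If $\mu(G_n\triangle H_n)\to0$, then $Z_n(G_n)-Z_n(H_n)\to0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\delta\in\{1,1/2,1/3,\dots\}$, and assign to each $H\in\sH$ one of
  the finitely many $\delta$-brackets from Lemma~\ref{lem:bracket} that
  covers it, say $(A_H,W_H)$. Then $H$ is the disjoint union of $A_H$ and
  $H\cap W_H$, so Lemma~\ref{lem:small} gives
  \[
    \limsup_{n\to\infty}\sup_{H\in\sH}|Z_n(H)-Z_n(A_H)|\le C\sqrt{M\delta}
    \quad\text{a.s.}
  \]
  Discard a null set so that, for every $\delta$, this bound holds and
  \eqref{eq:HW} holds for the finitely many sets $A_H$ and
  $A_G\setminus A_H$, where $G,H\in\sH$.

  In (a), eventually $|\mu(A_{H_n})-\alpha|\le2\delta$, whence
  \[
    \limsup_n|Z_n(H_n)|\le C\sqrt{M\delta}
    +\max\{\sigma(s)\colon s\in[0,1],\ |s-\alpha|\le2\delta\}.
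  \]
  In (b), eventually $\mu(A_{G_n}\triangle A_{H_n})\le3\delta$, whence
  \[
    \limsup_n|Z_n(G_n)-Z_n(H_n)|\le2C\sqrt{M\delta}+2\sqrt{3M\delta}.
  \]
  Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LIL}]
  By Theorem~\ref{th:MZ}, $\Delta_n\to0$ a.s.

  (i) If \eqref{eq:incl} fails at $n$, there is a halfspace $H_n$ with
  \[
    \emm(H_n)<\alpha\le\mu(H_n)-\gamma\lambda_n
    \quad\text{or}\quad
    \mu(H_n)+\gamma\lambda_n<\alpha\le\emm(H_n).
  \]
  In both cases $|Z_n(H_n)|>\gamma$ and $|\mu(H_n)-\alpha|\le\Delta_n$. By
  Lemma~\ref{lem:move}(a), this happens for only finitely many $n$.

  (ii) Take $x$ and $H$ from Lemma~\ref{lem:ball}. For $\beta\in\R$, choose
  $x_n\to x$ with $D(x_n)=\alpha+\beta\lambda_n$ for large $n$. Let $G_n$
  and $G_n'$ be halfspaces containing $x_n$ with $\mu(G_n)=D(x_n)$ and
  $\emm(G_n')=\emd(x_n)$. Then
  \[
    \lambda_nZ_n(G_n')\le\emd(x_n)-D(x_n)\le\lambda_nZ_n(G_n).
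  \]
  Since $|\mu(G_n')-D(x_n)|\le2\Delta_n$, both $\mu(G_n)$ and $\mu(G_n')$
  tend to $\alpha$. By Lemmas~\ref{lem:ball}(ii) and~\ref{lem:move}(b), both
  $Z_n(G_n)$ and $Z_n(G_n')$ equal $Z_n(H)+o(1)$. Thus
  \begin{equation}
    \label{eq:expansion}
    \emd(x_n)=\alpha+\lambda_n\bigl(\beta+Z_n(H)+o(1)\bigr)\quad\text{a.s.}
  \end{equation}
  By \eqref{eq:HW}, $Z_n(H)$ has upper limit $\sigma(\alpha)$ and lower
  limit $-\sigma(\alpha)$. Fix $\gamma'\in(\gamma,\sigma(\alpha))$. With
  $\beta=\gamma'$, infinitely many $x_n$ belong to
  $\sR(\alpha+\gamma\lambda_n)\setminus\emp(\alpha)$. With $\beta=-\gamma'$,
  infinitely many belong to
  $\emp(\alpha)\setminus\sR(\alpha-\gamma\lambda_n)$.

  (iii) Lemma~\ref{lem:cond} with $W=\R^d$ and $q=2$ gives
  $\E\Delta_n^2=O(n^{-1})=o(\lambda_n^2)$. By Fatou's lemma,
  $\liminf_n\Delta_n/\lambda_n=0$ a.s., and \eqref{eq:sandwich} applies.
\end{proof}

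\section{Distance between regions at nearby levels}
\label{sec:dist}

Fix $\alpha\in(0,\alpha_{\max})$. The metric results of \cite{IMT} are stated
under two further conditions.
\begin{enumerate}
\item[(C3)] Near $\partial\sR(\alpha)$ the function $D$ is of class $C^1$,
  and its gradient has no zeros on $\partial\sR(\alpha)$.
\item[(C4)] For each unit vector $u$, the variable $\langle X_1,u\rangle$ has
  a density $f_u(t)$. This density is jointly continuous in $(t,u)$ and is
  positive strictly between the endpoints of its support.
\end{enumerate}
Clearly, (C4) implies (C1). Put $T_{x,u}\mu=f_u(\langle x,u\rangle)$, so that
the function $x\mapsto\mu(x+H_u)$ has gradient $(T_{x,u}\mu)u$. For
$x\in\partial\sR(\alpha)$, let $u_x=\grad D(x)/\|\grad D(x)\|$.

\begin{lemma}
  \label{lem:geom}
  Assume (C3) and (C4).
  \begin{enumerate}
  \item[(i)] At $x\in\partial\sR(\alpha)$, the only minimal halfspace is
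    $x+H_{u_x}$, and $T_{x,u_x}\mu=\|\grad D(x)\|$. In particular,
    \[
      \tau=\min_{x\in\partial\sR(\alpha)}T_{x,u_x}\mu>0.
    \]
  \item[(ii)] Let $r>1/\tau$. For all sufficiently small $t>0$, every set
    $L$ with $\sR(\alpha+t)\subset L\subset\sR(\alpha-t)$ satisfies
    $\rho_H(\sR(\alpha),L)\le rt$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) If $x+H_u$ is minimal at $x$, the function
  $y\mapsto\mu(y+H_u)-D(y)$ is nonnegative and vanishes at $x$. So its
  gradient vanishes there, that is, $\grad D(x)=(T_{x,u}\mu)u$.

  (ii) On the compact set $\partial\sR(\alpha)$ we have $D=\alpha$ and,
  uniformly in $x$,
  \[
    D(x\pm rtu_x)=\alpha\pm rt\|\grad D(x)\|+o(t).
  \]
  Hence, for small $t$ and all $x\in\partial\sR(\alpha)$,
  \[
    x+rtu_x\in\sR(\alpha+t),\qquad x-rtu_x\notin\sR(\alpha-t).
  \]
  By the first relation, the closed $rt$-neighbourhood of $\sR(\alpha+t)$
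  contains $\partial\sR(\alpha)$. Being convex, it contains $\sR(\alpha)$.
  Next, let $y\in\sR(\alpha-t)\setminus\sR(\alpha)$, and let $x$ be its
  nearest point in $\sR(\alpha)$. The Lagrange multiplier rule gives
  $y=x-su_x$ with $s>0$. The segment $[x,y]$ lies in the convex set
  $\sR(\alpha-t)$, so the second relation forces $s<rt$. Thus each of
  $\sR(\alpha)$ and $L$ lies within distance $rt$ of the other.
\end{proof}

\section{Limit theorems in the Hausdorff distance}
\label{sec:H}

Theorem~\ref{th:MZ} and Lemma~\ref{lem:geom}(ii), with $t=\eps n^{1/p-1}$
and $\eps$ arbitrarily small, give the following rate.

\begin{corollary}
  \label{cor:MZ}
  Assume (C3) and (C4) for $\alpha\in(0,\alpha_{\max})$. If
  $\E|\xi_1|^p<\infty$ with $p\in[1,2)$, then
  $\rho_H(\sR(\alpha),\emp(\alpha))=o(n^{1/p-1})$ a.s.
\end{corollary}

\begin{theorem}
  \label{th:H}
  Assume (C3) and (C4) for $\alpha\in(0,\alpha_{\max})$, and let
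  $M=\E\xi_1^2<\infty$. Then, almost surely,
  \begin{gather*}
    \limsup_{n\to\infty}\lambda_n^{-1}\rho_H\bigl(\sR(\alpha),\emp(\alpha)\bigr)
    =\frac{\sqrt{M\alpha-\alpha^2}}
    {\min_{x\in\partial\sR(\alpha)}T_{x,u_x}\mu},\\
    \liminf_{n\to\infty}\lambda_n^{-1}\rho_H\bigl(\sR(\alpha),\emp(\alpha)\bigr)
    =0.
  \end{gather*}
\end{theorem}

We state the lower bound separately, since it needs none of (C1)--(C4).

\begin{lemma}
  \label{lem:lower}
  Let $M<\infty$, $x\in\sR(\alpha)$, and let $H=x+H_u$ have measure
  $\alpha$. If $\mu(H+tu)=\alpha+\kappa t+o(t)$ as $t\downarrow0$ with
  $\kappa>0$, then
  \[
    \limsup_{n\to\infty}\lambda_n^{-1}\rho_H\bigl(\sR(\alpha),\emp(\alpha)\bigr)
    \ge\sigma(\alpha)/\kappa\quad\text{a.s.}
  \]
\end{lemma}
\begin{proof}
  Let $0<r<\sigma(\alpha)/\kappa$ and $H_n=H+r\lambda_nu$. By
  Lemma~\ref{lem:move}(b),
  \[
    \emm(H_n)=\alpha+\lambda_n\bigl(\kappa r+Z_n(H)+o(1)\bigr).
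  \]
  By \eqref{eq:HW}, this is less than $\alpha$ infinitely often. For such
  $n$, the region $\emp(\alpha)$ misses $H_n$, which contains the ball of
  radius $r\lambda_n$ centred at $x$. So the Hausdorff distance is at least
  $r\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:H}]
  Let $r>1/\tau$, and apply Lemma~\ref{lem:geom}(ii) with
  $t=\gamma\lambda_n$. By Theorem~\ref{th:LIL}(i), the upper limit is at
  most $r\gamma$ for all $\gamma>\sigma(\alpha)$, hence at most
  $\sigma(\alpha)/\tau$. By Theorem~\ref{th:LIL}(iii), the lower limit is at
  most $r\gamma$ for all $\gamma>0$, hence zero. Finally, apply
  Lemma~\ref{lem:lower} with $u=u_x$ at a point $x\in\partial\sR(\alpha)$
  where $T_{x,u_x}\mu=\tau$.
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{example}[Cauchy distribution]
  Let $X_1\in\R^2$ have independent standard Cauchy coordinates, and let
  $\alpha\in(0,1/2)$ and $M<\infty$. Here $\sR(\alpha)=[-a,a]^2$ with
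  $a=\cot\pi\alpha$, see \cite{RR}, and (C3) fails at the vertices. In
  \cite[Example~7.5]{IMT} the upper limit is determined up to a factor of
  $\sqrt2$. In fact,
  \[
    \limsup_{n\to\infty}\lambda_n^{-1}\rho_H\bigl(\sR(\alpha),\emp(\alpha)\bigr)
    =\frac{\pi\sqrt2\,\sigma(\alpha)}{\sin^2\pi\alpha}\quad\text{a.s.}
  \]
  As noted there, the upper bound follows from Theorem~\ref{th:LIL}(i),
  because the vertices move with speed $\pi\sqrt2/\sin^2\pi\alpha$ as
  $\alpha$ varies. For the lower bound, take $x=(-a,-a)$ and
  $u=(1,1)/\sqrt2$. Since $\langle X_1,u\rangle/\sqrt2$ is standard Cauchy,
  \[
    \mu(x+tu+H_u)=\frac12+\frac1\pi\arctan\Bigl(\frac t{\sqrt2}-a\Bigr)
    =\alpha+\frac{\sin^2\pi\alpha}{\pi\sqrt2}\,t+o(t),
  \]
  and Lemma~\ref{lem:lower} applies.
\end{example}

\begin{example}[Floating bodies]
  Let $\mu$ be uniform on a centrally symmetric, smooth and strictly convex
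  body in $\R^d$, $d\ge2$. Then (C4) holds, since the body has no facets.
  Condition (C3) for $\alpha\in(0,1/2)$ is verified in the appendix of
  \cite{IMT} by curvature estimates. The envelope argument of Danskin
  \cite{Dan} avoids them. Like \cite{IMT}, we use that $\sR(\beta)$ has a
  smooth boundary for $\beta\in(0,1/2)$, see \cite[Theorem~3]{MeR}.

  If $D(x)=\beta\in(0,1/2)$, then by (C2) the interior of a minimal
  halfspace at $x$ misses $\sR(\beta)$. By smoothness, this halfspace is
  unique, say $x+H_{u_x}$, and by compactness of the sphere $u_x$ is
  continuous in $x$. In the inequalities
  \[
    \mu(y+H_{u_y})-\mu(x+H_{u_y})\le D(y)-D(x)\le
    \mu(y+H_{u_x})-\mu(x+H_{u_x})
  \]
  both bounds equal $(T_{x,u_x}\mu)\langle u_x,y-x\rangle+o(\|y-x\|)$. So
  $D$ has a continuous nonzero gradient on $\{0<D<1/2\}$, and the results of
  Section~\ref{sec:H} apply for all $\alpha\in(0,1/2)$.
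\end{example}

\section{Appendix: Two facts about halfspaces}

The first proof uses Dudley's packing bound and chaining, see \cite{Dud} and
\cite[Sections~2.2, 2.3 and~2.6]{VW}. It needs two textbook inequalities.
Halfspaces cut out at most $(k+1)^{d+1}$ subsets of a $k$-point set (Radon's
theorem and Sauer's lemma). For independent symmetric signs $\eps_i$ and
$q\ge2$, we have $\|\sum\eps_ia_i\|_q\le(q\sum a_i^2)^{1/2}$ (Khintchine's
inequality).

\begin{proof}[Proof of Lemma~\ref{lem:max}]
  We may assume that $\sum_{i\le n}a_i^2=1$ and, by monotonicity of
  $L^q$-norms, that $q\ge16(d+1)$. The suprema over $H$ form a submartingale
  in $m$, so by Doob's inequality removing the maximum costs a factor of
  two. By Jensen's inequality, we may then replace $\nu(H)$ with
  $\one_H(Y_i')$, where $(Y_i')$ is an independent copy of $(Y_i)$. The
  terms are now symmetric, so we may insert independent signs and separate
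  the two samples, at the cost of another factor of two. Thus it suffices to
  bound $\|\sup_H|\zeta(H)|\|_q$, where
  $\zeta(H)=\sum_i\eps_ia_i\one_H(y_i)$ and the points $y_i$ are fixed.
  Equip $\sH$ with the pseudometric $Q(G\triangle H)$, where
  $Q=\sum_ia_i^2\delta_{y_i}$ is a probability measure.

  Suppose that $N\ge2$ halfspaces have pairwise distances greater than
  $\delta\in(0,1]$. Draw $k=\lceil2\delta^{-1}\log N\rceil$ independent
  points from $Q$. The probability that some two of the halfspaces cut out
  the same subset of these points is at most $\binom N2e^{-k\delta}<1$.
  Hence $N\le(k+1)^{d+1}\le(5\delta^{-1}\log N)^{d+1}$. Since
  $\log N\le(2d+2)N^{1/(2d+2)}$, we obtain $N\le(b/\delta)^{2d+2}$ with
  $b=10(d+1)$.

  For $j\ge0$, let $\sN_j$ be a maximal family of halfspaces with pairwise
  distances greater than $4^{-j}$, and let $\pi_jH\in\sN_j$ be within
  distance $4^{-j}$ of $H$. The family $\sN_0$ has one element. Since $Q$
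  has finite support, $\zeta(\pi_jH)=\zeta(H)$ for large $j$, and so
  \[
    \zeta(H)=\zeta(\pi_0H)+\sum_{j\ge1}
    \bigl(\zeta(\pi_jH)-\zeta(\pi_{j-1}H)\bigr).
  \]
  As $H$ varies, the $j$th summand runs through at most $(b4^j)^{4d+4}$
  random variables, each of $L^q$-norm at most $(5q4^{-j})^{1/2}$ by
  Khintchine's inequality. The maximum of the absolute values of $N$
  variables has $L^q$-norm at most $N^{1/q}$ times the largest of their
  norms. Therefore
  \[
    \bigl\|\sup\nolimits_H|\zeta(H)|\bigr\|_q
    \le\sqrt q+\sum_{j\ge1}(b4^j)^{1/4}(5q4^{-j})^{1/2}
    =\sqrt q\,\Bigl(1+\sqrt5\,b^{1/4}\sum_{j\ge1}2^{-j/2}\Bigr).\qedhere
  \]
\end{proof}

Lemma~\ref{lem:bracket} is true for all separable Vapnik--\v Cervonenkis
classes, see \cite{AN}. For halfspaces, compactness is enough.

\begin{proof}[Proof of Lemma~\ref{lem:bracket}]
  In view of the embedding $z\mapsto(z,1)$, it suffices to cover the sets
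  $S_v=\{z\in V\colon\langle z,v\rangle\le0\}$, $v\in V$, where $V$ is a
  Euclidean space with a finite measure $\mu$. We use induction on $\dim V$.
  The set $S_0=V$ is covered by $(V,\emptyset)$, which also settles
  dimension zero.

  Fix a unit vector $v$. The sets
  $N_r=\{z\colon0<|\langle z,v\rangle|\le r\|z\|\}$ decrease to the empty
  set as $r\downarrow0$, so we may choose $r>0$ with $\mu(N_r)\le\delta/2$.
  If $\|w-v\|<r$, then $S_w$ and $S_v$ agree outside $N_r\cup v^\perp$. By
  induction, the sets $S_w\cap v^\perp$ are covered by finitely many
  $(\delta/2)$-brackets $(A,W)$ in $v^\perp$. Hence the $\delta$-brackets
  \[
    \bigl(A\cup(S_v\setminus(N_r\cup v^\perp)),\;W\cup N_r\bigr)
  \]
  cover all $S_w$ with $\|w-v\|<r$. Finitely many such neighbourhoods cover
  the unit sphere.
\end{proof}

\end{document}
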